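\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\begin{document}

\title{Stable dipolar arcades above the open field energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
We prove that a single sheared magnetic arcade outside a ball can be in stable force-free equilibrium with more energy than the fully open field. The arcade is closed and has no detached flux surfaces. Its boundary flux can be any smooth symmetric bipolar distribution, for instance that of a dipole. Hence the Aly--Sturrock limit fails for the simplest magnetic topology, and stability does not restore it. The equilibria are weak solutions, and stability refers to small axisymmetric ideal displacements.

\section{Introduction}
This paper concerns the energy that can be stored in a magnetic field $B$ anchored to the boundary of $\Omega=\{x\in\R^3:|x|>1\}$. The field is force-free if $B\in L^2(\Omega)$ and
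\begin{equation}\label{ff}
\operatorname{div}B=0,\qquad \operatorname{div}\Big(B\otimes B-\tfrac12|B|^2I\Big)=0
\end{equation}
in the sense of distributions. For smooth fields the second equation reads $(\operatorname{curl}B)\times B=0$. The form (\ref{ff}) also allows current sheets. We write the energy as
\[
W(B)=\frac1{2\pi}\int_\Omega|B|^2\,dx .
\]

Let $\theta$ be the colatitude, $\varphi$ the azimuth and $r$ the distance to the axis. We consider axisymmetric fields
\begin{equation}\label{B}
B=\nabla\psi\times\nabla\varphi+F(\psi)\nabla\varphi,\qquad \psi=H(\cos\theta)\ \text{ on }|x|=1 .
\end{equation}
The level sets of the flux function $\psi$ are the magnetic surfaces. Throughout the paper $H$ is a fixed function such that
\begin{equation}\label{H}
H\in C^\infty[-1,1]\ \text{ is even},\quad H(0)=1,\quad H(1)=0,\quad H'<0\ \text{ on }(0,1).
\end{equation}
The normal field on the sphere is $B_n=-H'(\cos\theta)$. There is one polarity in each hemisphere, and the neutral line is the equator. The dipole is $H(\xi)=1-\xi^2$.

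Such fields are standard models for the solar corona and for the magnetospheres of neutron stars. Motions of the surface shear the footpoints in azimuth, and the arcade of field lines swells. In the simulations of Miki\'c--Linker \cite{ML} and Roumeliotis--Sturrock--Antiochos \cite{RSA} the expansion becomes very fast at a finite shear. The field tends to open and a current layer forms on the equatorial plane, while the energy stays below that of the fully open field. The question is whether it must always stay below.

\section{Energy Bounds}
Testing (\ref{ff}) with the vector field $x$ gives, for smooth fields,
\[
\int_\Omega|B|^2\,dx=\int_{|x|=1}\big(B_n^2-|B_{\rm tan}|^2\big)\le\int_{|x|=1}B_n^2 .
\]
For the dipole this says that $W$ is at most twice the energy of the potential field.

The \textbf{open field} is obtained from the finite energy potential field with normal component $|B_n|$ by reversing its sign in the southern hemisphere. It has a current sheet on the equatorial plane. We call its energy $W_o$. For the dipole, $W_o$ is about $1.66$ times the energy of the potential field.

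Aly \cite{A84} conjectured that a force-free field whose lines are tied to the boundary satisfies
\begin{equation}\label{AS}
W(B)\le W_o .
\end{equation}
Arguments for (\ref{AS}) were given by Aly \cite{A91} and Sturrock \cite{S91}, and it is known as the Aly--Sturrock conjecture. (See Wiegelmann--Sakurai \cite[\S5.3]{WS} and Rachmeler--DeForest--Kankelborg \cite{RDK}.) It would imply that a closed field never has enough energy to open completely. The literature contains the following ways around this obstacle.

For \textbf{partial opening}, a sheared dipole can have more energy than a field in which only part of the flux is open. This is compatible with (\ref{AS}). (See Wolfson--Low \cite{WL}.)

For \textbf{detached flux}, numerical axisymmetric equilibria containing a rope that does not meet the sphere can exceed $W_o$. (See Flyer--Fornberg--Thomas--Low \cite{FFTL}.)

For \textbf{several flux systems} wound around each other in three dimensions, Choe--Cheng \cite{CC} computed tied equilibria with current sheets that exceed the open field energy. This is the closest earlier work.

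None of these decides (\ref{AS}) for one bipolar arcade. Our Theorem 1 shows that (\ref{AS}) fails in this class for every $H$ as in (\ref{H}), even among closed and stable equilibria. The reason is that the open field vanishes on the neutral line, so toroidal flux can be stored there at very little cost. Either this flux stays trapped while the rest of the arcade is pushed far out, or the arcade meets an energy barrier before it opens.

We minimize an energy with prescribed fluxes, in the manner of Kruskal--Kulsrud \cite{KK}. Local minimizers are obtained from a limit problem by the method of Kohn--Sternberg \cite{KS}. The comparison argument of Lemma 5 is related to the nondegeneracy estimate of Alt--Caffarelli \cite{AC}.

\section{Arcades}
We use the coordinates $t=\log|x|\ge0$ and $y\in\R$, where $\tanh y=\cos\theta$. The equatorial plane is $y=0$, and the boundary value is $h(y)=H(\tanh y)$. Put
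\[
d\mu=\frac{dx}{2\pi r^2}=e^t\,dt\,dy,\qquad
D(\psi)=\int|\nabla\psi|^2d\mu=\iint e^{-t}\big(\psi_t^2+\cosh^2\!y\;\psi_y^2\big)\,dt\,dy .
\]
The field (\ref{B}) has energy $W(B)=D(\psi)+\int F(\psi)^2d\mu$.

We call a continuous function $\psi:[0,\infty)\times\R\to[0,1]$ \textbf{admissible} if $D(\psi)<\infty$, $\psi(0,\cdot)=h$, $\psi\to0$ as $|y|\to\infty$ locally uniformly in $t$, and
\[
g(t)=\max_y\psi(t,y)\quad\text{is nonincreasing.}
\]
Let $\K$ be the set of admissible functions that are even in $y$ and nonincreasing in $|y|$. For $\psi\in\K$ and $0<s<1$ the set $\{\psi>s\}$ has the form $\{0\le t<T_s,\ |y|<Y_s(t)\}$ with $Y_s>0$. It is a single region attached to the sphere, so there are no magnetic islands.

We say that (\ref{B}) is a \textbf{closed arcade} if $\psi\in\K$, $g(t)\to0$ as $t\to\infty$, $F\ge0$ is a bounded Borel function, and there is $\tau\in L^\infty(0,1)$ such that
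\begin{equation}\label{shear}
\int k(\psi)F(\psi)\,d\mu=\int_0^1k(s)\tau(s)\,ds\qquad\text{for all bounded Borel }k .
\end{equation}
For a smooth field $\tau(s)$ is the \textbf{shear}, the difference in azimuth between the two footpoints of a line on $\{\psi=s\}$. Condition (\ref{shear}) says that all the toroidal flux is accounted for by a bounded shear. In particular a region where $\psi$ is constant carries none.

A \textbf{displacement} is a diffeomorphism $\Theta$ of $\Omega$ that commutes with rotations about the axis and is the identity outside a compact subset of $\Omega$. It carries $B$ to the frozen-in field $B^\Theta=(\nabla\Theta\,B/\det\nabla\Theta)\circ\Theta^{-1}$. We say that $B$ is \textbf{stable} if there is $d>0$ such that
\[
W(B^\Theta)\ge W(B)\quad\text{for every displacement with }\sup|\Theta(x)-x|<d .
\]
From now on $M=W_o+1$.

\begin{Lm}
(a) Let $\psi$ be admissible and let $\psi^*$ be its symmetric decreasing rearrangement in $y$. Then $\psi^*\in\K$, it has the same $g$ and the same distribution under $\mu$, and $D(\psi^*)\le D(\psi)$.

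(b) The set $\{\psi\in\K:D(\psi)\le M\}$ is compact for locally uniform convergence, and $D$ is lower semicontinuous on it. For $\psi$ in this set, $\{\psi\ge\frac12,\ t\le T\}$ lies in a compact set depending only on $T$.
\end{Lm}
Proof: (a) Rearrangement is a contraction in $L^\infty(\R)$ and in $L^2(\R)$. Hence $\psi^*$ is continuous and, by difference quotients, the term of $D$ containing $\psi_t$ does not increase. For the other term we need a weighted inequality of the type proved by Brock \cite{Br}. By approximation it suffices to treat a compactly supported piecewise linear function of $y$. At a regular level $s$ let $y_-<y_+$ be the outermost crossings, $p_\pm$ the absolute slopes there, and $2Y(s)$ the measure of the superlevel set. Then $2Y\le y_+-y_-$ and $2|Y'|\ge1/p_++1/p_-$, so
\[
p_+\cosh^2y_++p_-\cosh^2y_-\ \ge\ \frac{(\cosh y_++\cosh y_-)^2}{1/p_++1/p_-}\ \ge\ \frac{2\cosh^2Y}{|Y'|}.
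\]
Integration in $s$ gives the claim.

(b) Let $P(t)=\int\cosh^2y\,\psi_y^2\,dy$. By the Cauchy--Schwarz inequality, for a.e.\ $t$,
\begin{equation}\label{P}
\psi(t,y)^2\le e^{-2|y|}P(t),\qquad \int\psi^2dy\le P(t).
\end{equation}
Thus $\iint e^{-t}(\psi^2+\psi_t^2)\le2M$. Choosing a good line $y=\text{const}$ in $(0,Y)$ and using monotonicity in $y$, we get $\psi^2\le C_T/Y$ for $t\le T$, $|y|\ge Y$. This gives uniform decay and the last assertion.

By the two monotonicity properties, the maximum and minimum of $\psi$ on a coordinate rectangle are attained on its boundary. The Courant--Lebesgue argument, applied to concentric squares cut at $t=0$, then gives a local modulus of continuity $C|\log\rho|^{-1/2}$. The rest follows from the Arzel\`a--Ascoli theorem and weak compactness. \qed

\medskip
The flux function $\psi_o$ of the open field is the unique minimizer of $D$ with the values $h$ on $t=0$, $1$ on $y=0$ and $0$ on the axis, and $D(\psi_o)=W_o$. Off the equator it solves
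\[
L\psi:=\partial_t(e^{-t}\psi_t)+e^{-t}\partial_y(\cosh^2y\;\psi_y)=0 .
\]
Comparison with the solutions $0$, $1$ and $C(1-\tanh|y|)$ shows that it is admissible, so $\psi_o\in\K$ by Lemma 1. For $\psi\in\K$ define
\[
\alpha(\psi)=\int_0^\infty e^{-t}(1-g)\,dt,\qquad a(\psi)=\mu\{\psi=1\},\qquad b(\psi)=\mu\{\psi=1,\ t\le1\}.
\]
The functional $\alpha$ is continuous and vanishes only if $g\equiv1$. Hence, by Lemma 1,
\begin{equation}\label{near}
\liminf_{\alpha(\psi)\to0}D(\psi)\ge W_o .
\end{equation}
Since $\alpha\le1-g(T)+e^{-T}$ for every $T$, we also have
\begin{equation}\label{cpt}
\begin{gathered}
\text{if }\alpha(\psi)\ge\alpha_0>0\text{ and }D(\psi)\le M,\text{ then}\\
\{\psi>1-\alpha_0/2\}\text{ lies in a compact set depending only on }\alpha_0 .
\end{gathered}
\end{equation}
On this set of functions $a$ and $b$ are bounded and upper semicontinuous. Finally, by Lemma 1(b) there is a constant $A\ge1$ such that, whenever $D(\psi)\le M$,
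\begin{equation}\label{A}
b(\psi)\le A,\qquad\text{and}\qquad a(\psi)>A\ \Longrightarrow\ g=1\text{ on }[0,2].
\end{equation}

The next lemma says that open flux releases energy when it closes. The one after it says that room for toroidal flux is cheap near the neutral line.

\begin{Lm}
Let $\psi\in\K$ and $\lim_{t\to\infty}g>0$. There are arbitrarily large $T$ such that replacing $\psi$ by $e^{T-t}\psi(T,y)$ for $t>T$ gives an element of $\K$ with strictly smaller $D$.
\end{Lm}
Proof: Let $\bar P(T)=e^T\int_T^\infty e^{-t}P\,dt$. By (\ref{P}), $\bar P\ge(\lim g)^2>0$. Since $\bar P'=\bar P-P$, we cannot have $P>\frac54\bar P$ for almost all large $T$. Choose $T$ with $P(T)\le\frac54\bar P(T)$. By (\ref{P}) the new function has energy at most $\frac23e^{-T}P(T)\le\frac56e^{-T}\bar P(T)$ in $t>T$. The old one has at least $e^{-T}\bar P(T)$. \qed

\begin{Lm}
There is a function $e(v)=o(v)$, $v\to0$, with the following property. If $\psi\in\K$, $g=1$ on $[0,2]$ and $v>0$ is small, there is $\tilde\psi\in\K$ with the same $g$ and
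\[
D(\tilde\psi)\le D(\psi)+e(v),\qquad b(\tilde\psi)\ge v,\qquad a(\tilde\psi)\ge a(\psi)+(v-b(\psi))_+ .
\]
\end{Lm}
Proof: Let $\zeta$ minimize $D$ among functions equal to $h$ on $t=0$, to $\min(1,2-t)$ on $[0,2]\times\{0\}$, and to $0$ for $t\ge2$. As for $\psi_o$, it is continuous, even in $y$, has values in $[0,1]$ and decays uniformly as $|y|\to\infty$.

Near the origin the odd function $\operatorname{sign}(y)(1-\zeta)$ is annihilated by $L$ in $t>0$. Its boundary value $\operatorname{sign}(y)(1-h)$ is $C^{1,1}$, since $h'(0)=0$. By the boundary Schauder estimates the odd function is $C^1$ up to $t=0$, and its gradient vanishes at the origin. So within distance $O(\ell)$ of the origin we have $\nabla\zeta=o(1)$ and $1-\zeta=o(\ell)$.

Let $2\ell^2=v$. Take $0\le\eta\le1$ with $|\nabla\eta|\le C/\ell$, equal to $0$ on $[\ell,2\ell]\times[-\ell,\ell]$ and to $1$ outside $[\ell/2,3\ell]\times[-2\ell,2\ell]$. Put $\zeta_\ell=1-\eta(1-\zeta)$. Then $e(v):=D(\zeta_\ell)-D(\zeta)=o(v)$. The function $\min(\psi,\zeta_\ell)$ competes in the problem defining $\zeta$, so
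\[
D(\max(\psi,\zeta_\ell))=D(\psi)+D(\zeta_\ell)-D(\min(\psi,\zeta_\ell))\le D(\psi)+e(v).
\]
Take $\tilde\psi=\max(\psi,\zeta_\ell)^*$. \qed

\section{Equilibria}
Fix numbers
\[
0<\alpha_-<\alpha_+,\qquad \kappa>0,\qquad \Phi_1\ge0,\qquad \Phi_2>0 .
\]
The $\Phi_j$ will be toroidal fluxes, and $\kappa$ will be an upper bound for $F$. Define
\[
G(\Phi,a)=\max_{0\le F\le\kappa}(2F\Phi-F^2a)=
\begin{cases}\Phi^2/a&\text{if }\kappa a>\Phi,\\ 2\kappa\Phi-\kappa^2a&\text{if }\kappa a\le\Phi.\end{cases}
\]
This function is convex, homogeneous of degree one, and $C^1$ and nonincreasing in $a\ge0$, with $\partial_aG=-\min(\kappa,\Phi/a)^2$. We read $0/0$ as $0$. Note that $G\le\Phi^2/a$, and
\begin{equation}\label{cap}
G(\Phi,a)\ge\kappa\Phi\quad\text{if }\kappa a\le\Phi .
\end{equation}

For $0<\delta<\alpha_-/6$ let $I_1=(1-\delta,1)$ and $I_2=(1-3\delta,1-2\delta)$. Let $\sigma=\Phi_j/\delta$ on $I_j$ and $\sigma=0$ elsewhere. Let $\K_\delta$ be the set of $\psi\in\K$ that satisfy
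\begin{align}
&\alpha_-\le\alpha(\psi)\le\alpha_+,\label{c1}\\
&g(1)\le1-\delta\qquad\text{(imposed only if }\Phi_1>0).\label{c2}
\end{align}
The image of $\mu$ under such a $\psi$ is a finite measure on $I_1\cup I_2$. It is the sum of $w(s)\,ds$ and a measure carried by a Lebesgue null Borel set $Z$. We minimize
\begin{equation}\label{E}
\E_\delta(\psi)=D(\psi)+\int_{I_1\cup I_2} G(\sigma,w)\,ds
=D(\psi)+\sup_F\Big(2\int F\sigma\,ds-\int F(\psi)^2d\mu\Big).
\end{equation}
The supremum is over Borel functions $0\le F\le\kappa$ that vanish outside $I_1\cup I_2$. It is attained at
\begin{equation}\label{F}
F=\min(\kappa,\sigma/w)\ \text{ on }(I_1\cup I_2)\setminus Z,\qquad F=0\ \text{ elsewhere}.
\end{equation}
By density, the supremum does not change if we use only continuous $F$ with compact support in $I_1\cup I_2$. By (\ref{cpt}), $\E_\delta$ is therefore lower semicontinuous on $\K_\delta\cap\{D\le M\}$. It has a minimizer in $\K_\delta$ whenever its infimum is less than $M$.

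\begin{Lm}
Suppose that $\psi$ minimizes $\E_\delta$ in $\K_\delta$ and satisfies the constraints strictly. Then (\ref{B}), with $F$ given by (\ref{F}), is a stable force-free closed arcade.
\end{Lm}
Proof: For large $T$ the modification in Lemma 2 preserves the constraints and does not affect the levels in $I_1\cup I_2$. Hence $g\to0$. Also (\ref{shear}) holds with $\tau=Fw=\min(\kappa w,\sigma)$. So $B$ is a closed arcade.

Let $\Theta$ be a displacement of size less than $d$, and put $\psi^\Theta=\psi\circ\Theta^{-1}$. The sets $\{\psi^\Theta>s\}$ are connected and meet the sphere, so $\psi^\Theta$ is admissible. Their outer radii differ from those of $\{\psi>s\}$ by at most $d$. Hence $(\psi^\Theta)^*\in\K_\delta$ if $d$ is small, and Lemma 1(a) gives
\begin{equation}\label{loc}
\E_\delta(\psi^\Theta)\ge\E_\delta(\psi).
\end{equation}
The Jacobian of $\Theta$ with respect to $\mu$ is bounded above and below. So the same set $Z$ serves for $\psi^\Theta$, and its density $w^\Theta$ is comparable to $w$.

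We now check (\ref{ff}). By averaging over rotations it is enough to use axisymmetric test functions. The equation $\operatorname{div}B=0$ holds because $\psi$ vanishes on the axis. For a toroidal test field $\chi r^2\nabla\varphi$, the second equation says that $F(\psi)\nabla\psi\times\nabla\varphi$ is divergence free. This is true because $F(\psi)\nabla\psi$ is the gradient of a function that vanishes near the axis.

For a poloidal test field $X$, let $\Theta_\lambda$ be its flow. The Jacobian with respect to $\mu$ is $1+\lambda q+O(\lambda^2)$ uniformly, where $q=\operatorname{div}X-2X_r/r$. Thus $w^{\Theta_\lambda}=w+\lambda w_q+O(\lambda^2)w$, where $w_q$ is the density of the absolutely continuous part of the image of $q\mu$, and $|w_q|\le Cw$. Dominated convergence and (\ref{loc}) give
\[
0=\frac d{d\lambda}\Big|_{0}\E_\delta(\psi^{\Theta_\lambda})
=\int\Big[\big(|\nabla\psi|^2-F(\psi)^2\big)q-2\nabla\psi\cdot(\nabla X)\nabla\psi\Big]d\mu .
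\]
Substituting (\ref{B}) shows that the last integral is $\frac1\pi\int(B\otimes B-\frac12|B|^2I):\nabla X\,dx$. This proves (\ref{ff}).

For stability write $B^\Theta=\nabla\psi^\Theta\times\nabla\varphi+f\nabla\varphi$. We have $\varphi\circ\Theta=\varphi+\beta$, with $\beta$ axisymmetric and zero near the sphere. For bounded $k$ vanishing outside $I_1\cup I_2$, the field $k(\psi)B$ is divergence free, with bounded support away from the axis. Hence
\[
\int k(\psi^\Theta)f\,d\mu=\frac1{2\pi}\int k(\psi)B\cdot\nabla(\varphi+\beta)\,dx=\int k\tau\,ds .
\]
Take $k=\tau/w^\Theta$ off $Z$ and $k=0$ on $Z$. From $f^2\ge2kf-k^2$ we get $\int f^2d\mu\ge\int\tau^2/w^\Theta\,ds$. Where $w>0$ we have, for every $w'>0$,
\[
\frac{\tau^2}{w'}-\frac{\tau^2}{w}\ \ge\ G(\sigma,w')-G(\sigma,w).
\]
Indeed, the derivative of the difference in $w'$ is $(\min(\kappa w',\sigma)^2-\tau^2)/w'^2$, which is nonpositive for $w'<w$ and nonnegative for $w'>w$. Therefore
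\[
W(B^\Theta)-W(B)\ge\E_\delta(\psi^\Theta)-\E_\delta(\psi)\ge0. \qquad\qed
\]

If $\kappa$ is small, the surrounding field holds the inner bundle $I_1$ down, and (\ref{c2}) is never reached.

\begin{Lm}
There are $\epsilon,\delta_0>0$, depending only on $H$, with the following property. Let $\Phi_1>0$, $\kappa=\epsilon$ and $\delta<\delta_0$. If $\psi$ minimizes $\E_\delta$ in $\K_\delta$, $D(\psi)\le M$ and $\alpha(\psi)\le\alpha_+-2\delta$, then $g(1)<1-\delta$.
\end{Lm}
Proof: In the $(t,y)$ plane fix a smooth bounded domain $O\subset\{y>0\}$ that contains $[\frac14,1]\times(0,1)$, meets $\{t<0\}$, and whose closure misses the origin. Let $U$ vanish on $\partial O$, with $-LU$ a nonzero nonnegative smooth function supported in $O\cap\{t<0\}$. By Hopf's lemma $U\ge c\operatorname{dist}(\cdot,\partial O)$ in $O$. After multiplying by a constant, $U\le\frac14$ and $U(0,y)\le1-h(y)$. Extend $U$ by zero, and then evenly in $y$. Below, $c$ and $C$ depend only on $H$.

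Let $\rho(t)$ be smooth and nondecreasing, with $\rho=0$ for $t\le\frac14$ and $\rho=1$ for $t\ge\frac12$. Put
\[
\bar\psi=1-2\delta\rho(t)-U,\qquad u=(\psi-\bar\psi)_+ .
\]
Then $u$ has bounded support contained in $\{\psi\ge\frac12\}$, and $u=0$ on $t=0$. The function $\psi-u=\min(\psi,\bar\psi)$ has maximum $\min(g,1-2\delta\rho)$ in $y$. So it is admissible and its rearrangement lies in $\K_\delta$. By minimality and the second formula in (\ref{E}),
\begin{equation}\label{t1}
D(\psi)-D(\psi-u)\le\kappa^2\mu(S),\qquad S=\{u>0,\ \psi\in I_1\cup I_2\}.
\end{equation}

Let $D(\cdot,\cdot)$ be the bilinear form of $D$. The left side of (\ref{t1}) equals $D(u)-2D(U,u)-4\delta D(\rho,u)$. Green's formula gives $-D(U,u)\ge c\int_\Gamma u$, where $\Gamma=\partial O\cap\{t>0\}$. Lemma 1(b) gives $|D(\rho,u)|\le CD(u)^{1/2}$. Hence
\begin{equation}\label{t2}
D(\psi)-D(\psi-u)\ge\tfrac12D(u)+c\int_\Gamma u-C\delta^2 .
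\end{equation}

Next consider $S'=O\cap\{t>0,\ \psi>1-3\delta\}$. On $\Gamma$ we have $u\le2\delta$, so $(u-2\delta)_+$, extended by zero to $t<0$, belongs to $H^1_0(O)$. On $S'\cap\{U\ge10\delta\}$ we have $u-2\delta\ge U-5\delta\ge c\operatorname{dist}(\cdot,\partial O)$. Hardy's inequality bounds the area of this set by $CD(u)$. The set $O\cap\{U<10\delta\}$ has area at most $C\delta$. So $\mu(S')\le C(\delta+D(u))$.

A point of $S\cap\{y>0\}$ outside $O$ has $t>\frac14$ and $\psi>1-2\delta$. Thus $\psi\in I_1$ there, and $t<1$ by (\ref{c2}). By monotonicity the whole segment $\{t\}\times(0,1)$ below the point lies in $S'$. Since $y$ is bounded at such points by Lemma 1(b), we get $\mu(S)\le C\mu(S')$.

If $C\kappa^2\le\frac12$, (\ref{t1}) and (\ref{t2}) now give $\int_\Gamma u\le C(\kappa^2\delta+\delta^2)$. If $g(1)=1-\delta$, then $u\ge\delta$ on $[\frac12,1]\times\{0\}\subset\Gamma$. This is impossible for small $\kappa$ and $\delta$. \qed

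\medskip
As $\delta\to0$ the two bundles share the region $\{\psi=1\}$. The \textbf{limit problem} is to minimize
\begin{equation}\label{lim}
D(\psi)+G(\Phi_1,a_1)+G(\Phi_2,a_2)
\end{equation}
over all $\psi\in\K$ satisfying (\ref{c1}) and all $a_1,a_2\ge0$ with $a_1\le b(\psi)$ and $a_1+a_2\le a(\psi)$. Call the infimum $m$. It is attained if $m<M$.

\begin{Lm}
Assume that $m<M$, and that $\Phi_1=0$ or $\kappa=\epsilon$. Assume that every minimizer of the limit problem satisfies
\begin{equation}\label{int}
\alpha_-<\alpha(\psi)<\alpha_+,\qquad \kappa a_j>\Phi_j\ \text{ whenever }\Phi_j>0 .
\end{equation}
Then there are stable force-free closed arcades with energy arbitrarily close to $m$.
\end{Lm}
Proof: We first show that
\begin{equation}\label{up}
\limsup_{\delta\to0}\ \inf_{\K_\delta}\E_\delta\le m .
\end{equation}
Let $(\psi,a_1,a_2)$ be a minimizer, and suppose first that $\Phi_1>0$. The function $V(t)=\mu(\{\psi=1\}\cap([0,t]\times\R))$ is Lipschitz. For small $\eta>0$ let $\omega$ be piecewise linear, with values $0,1,2,3$ at $0,\ a_1-\eta,\ a_1,\ a_1+a_2$, and constant afterwards. Put
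\[
\chi_\delta=\big(1-\delta\,\omega(V(t))\big)\psi .
\]
Since $V(1)\ge a_1$, we have $\chi_\delta\in\K_\delta$ for small $\delta$. Also $D(\chi_\delta)\to D(\psi)$. The map $V$ sends the restriction of $\mu$ to $\{\psi=1\}$ to Lebesgue measure on $(0,a(\psi))$. So the density of $\chi_\delta$ is at least $(a_1-\eta)/\delta$ on $I_1$ and at least $a_2/\delta$ on $I_2$. Letting $\delta\to0$ and then $\eta\to0$ gives (\ref{up}). If $\Phi_1=0$ there is no constraint (\ref{c2}), and we use the same construction with $(2\eta,a_2-2\eta)$ in place of $(a_1,a_2)$.

Hence minimizers $\psi_\delta$ exist for small $\delta$, and $D(\psi_\delta)\le M$. Let $w_\delta$ be their densities. Along a subsequence $\psi_\delta\to\psi_0$ locally uniformly and $\int_{I_j}w_\delta\,ds\to\bar a_j$. If $\Phi_1=0$, set $\bar a_1=0$ instead. By (\ref{cpt}) and (\ref{c2}), $\bar a_1\le b(\psi_0)$ and $\bar a_1+\bar a_2\le a(\psi_0)$. Lower semicontinuity and Jensen's inequality give
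\[
\liminf D(\psi_\delta)\ge D(\psi_0),\qquad \liminf\frac1\delta\int_{I_j}G(\Phi_j,\delta w_\delta)\,ds\ge G(\Phi_j,\bar a_j).
\]
By (\ref{up}), $(\psi_0,\bar a_1,\bar a_2)$ minimizes (\ref{lim}), and each of these terms converges to its lower bound. By (\ref{int}) and Lemma 5, $\psi_\delta$ satisfies the constraints strictly for small $\delta$. Lemma 4 gives a stable force-free closed arcade $B_\delta$, and
\begin{equation}\label{gap}
\E_\delta(\psi_\delta)-W(B_\delta)=2\kappa\int_{I_1\cup I_2}(\sigma-\kappa w_\delta)_+\,ds .
\end{equation}

If $\Phi_j>0$, subtract from $G(\Phi_j,\cdot)$ its tangent line at $\bar a_j>\Phi_j/\kappa$. The difference is nonnegative, and it is bounded below by a positive constant on $[0,\Phi_j/\kappa]$. Evaluated at $\delta w_\delta$, its mean over $I_j$ tends to zero. So the proportion of $I_j$ on which $\kappa w_\delta<\sigma$ tends to zero. Thus (\ref{gap}) tends to zero, and $W(B_\delta)\to m$. \qed

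\section{Excess Energy}

\begin{Thm}
Let $H$ satisfy (\ref{H}); for instance, let the boundary flux be that of a dipole. Then there is a stable force-free closed arcade $B$ with this boundary flux and with
\[
W(B)>W_o .
\]
\end{Thm}
Proof: By Lemma 6 it is enough to choose the parameters so that its hypotheses hold with $m>W_o$.

Apply Lemma 2 to $\psi_o$ with $T>2$, and then Lemma 3 with small $v$. We get an element of $\K$ with $D<W_o$ and $a>0$. Let $\alpha_*>0$ and $\Phi_*^2>0$ be its values of $\alpha$ and of $(W_o-D)a$. For $0<\alpha_0\le\alpha_*$ define
\[
N(\alpha_0)=\max\big\{(W_o-D(\psi))\,a(\psi):\ \psi\in\K,\ \alpha(\psi)\ge\alpha_0\big\}.
\]
The maximum is attained, by Lemma 1 and (\ref{cpt}). The function $N$ is nonincreasing and $N\ge\Phi_*^2$. There are two cases.

\medskip
\textbf{Case 1.} \emph{For some $\alpha_0$, no maximizer has $\alpha=\alpha_0$.}

Let $\Phi_0^2=N(\alpha_0)$. On $\{\alpha\ge\alpha_0\}$ we have $D+\Phi_0^2/a\ge W_o$, with equality exactly at the maximizers. By compactness the infimum of this expression over $\{\alpha=\alpha_0\}$ is strictly greater than $W_o$.

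Take $\Phi_2$ slightly larger than $\Phi_0$. The minimum of $D+\Phi_2^2/a$ over $\{\alpha\ge\alpha_0\}$ is then less than $M$, and it is not attained on $\{\alpha=\alpha_0\}$. It is greater than $W_o$, because $a$ is bounded where $D\le M$. Choose $\alpha_-=\alpha_0$, $\alpha_+=2$, $\Phi_1=0$ and $\kappa>M/\Phi_2$. By (\ref{cap}), the minimum just described is $m$, and (\ref{int}) holds.

\medskip
\textbf{Case 2.} \emph{For every $\alpha_0$, some maximizer has $\alpha=\alpha_0$.}

Take $\kappa=\epsilon$, and fix $\gamma>0$ with
\[
\gamma\le\tfrac12,\qquad \gamma\le\epsilon\Phi_*/100,\qquad \Phi_*^2/(8\gamma)>A .
\]
By (\ref{near}) choose $\alpha_+\le\alpha_*$ such that $D\ge W_o-\gamma$ on $\{\alpha\le\alpha_+\}$. Put $\Phi_0^2=N(\alpha_+)$.

As $\alpha_0\to0$, the maximizers with $\alpha=\alpha_0$ satisfy $W_o-D\to0$ by (\ref{near}), and hence $a\to\infty$. Fix one of them, $\psi'$, with $\alpha(\psi')<\alpha_+$, such that $a'=a(\psi')$ satisfies
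\begin{equation}\label{big}
a'>A,\qquad a'>\sup\{a(\psi):\ \alpha(\psi)=\alpha_+,\ D(\psi)\le M\}.
\end{equation}
We have $b(\psi')>0$. Otherwise (\ref{A}) and Lemma 3 would let us increase $a$ by $v$ at a cost $o(v)$ in $D$, without changing $\alpha$, and $\psi'$ would not be a maximizer.

Choose $\Phi_1>0$ so small that Lemma 3 applies with $v=4\Phi_1/\epsilon$, and
\begin{equation}\label{small}
\Phi_1\le\tfrac12\Phi_0,\qquad \Phi_1\le\Phi_0\,b(\psi')/a',\qquad v\le\tfrac12,\qquad e(v)\le\epsilon\Phi_1/4 .
\end{equation}
Let $\Delta=\min(\gamma,\frac12G(\Phi_1,A))>0$. By (\ref{near}) choose $0<\alpha_-<\alpha(\psi')$ such that $D\ge W_o-\Delta$ on $\{\alpha=\alpha_-\}$.

It remains to choose $\Phi_2=\Phi-\Phi_1$, with $\Phi\ge\Phi_0$. Write $m=m(\Phi)$. Testing (\ref{lim}) with $\psi'$ and $a_j=a'\Phi_j/\Phi$, which is allowed by (\ref{small}), gives
\begin{equation}\label{test}
m(\Phi)\le D(\psi')+\frac{\Phi^2}{a'}\le W_o+\frac{\Phi^2-\Phi_0^2}{a'} .
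\end{equation}
In particular $m(\Phi_0)\le W_o$. The function $m$ is continuous, because $G$ is $2\kappa$-Lipschitz in its first argument. By (\ref{cpt}), $m(\Phi)\ge M$ for large $\Phi$. So we can fix $\Phi>\Phi_0$ with
\[
m=W_o+\Delta/2 .
\]

Let $(\psi,a_1,a_2)$ be any minimizer. We verify (\ref{int}). If $\alpha(\psi)=\alpha_-$, then by (\ref{A}) we have $m\ge W_o-\Delta+G(\Phi_1,A)\ge W_o+\Delta$, which is false. Next, by convexity, homogeneity and monotonicity of $G$,
\begin{equation}\label{tor}
G(\Phi,a(\psi))\le G(\Phi_1,a_1)+G(\Phi_2,a_2)=m-D(\psi)\le2\gamma .
\end{equation}
By (\ref{cap}) it follows that $G(\Phi,a(\psi))=\Phi^2/a(\psi)$. If $\alpha(\psi)=\alpha_+$, the definition of $\Phi_0$ and (\ref{big}) give
\[
m\ge D(\psi)+\frac{\Phi^2}{a(\psi)}\ge W_o+\frac{\Phi^2-\Phi_0^2}{a(\psi)}>W_o+\frac{\Phi^2-\Phi_0^2}{a'} ,
\]
contrary to (\ref{test}). Hence $\alpha_-<\alpha(\psi)<\alpha_+$.

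Since $\Phi_2\ge\Phi_*/2$, (\ref{tor}) and (\ref{cap}) give $\kappa a_2>\Phi_2$, and then
\[
\frac{\Phi_2}{a_2}\le\frac{2\gamma}{\Phi_2}\le\frac\epsilon{25},\qquad a_2\ge\frac{\Phi_*^2}{8\gamma}>A\ge1 .
\]
In particular $g=1$ on $[0,2]$, by (\ref{A}).

Suppose finally that $\kappa a_1\le\Phi_1$, so that $G(\Phi_1,a_1)\ge\epsilon\Phi_1$. Replace $(\psi,a_1,a_2)$ by $(\tilde\psi,v,a_2-v)$, with $\tilde\psi$ from Lemma 3. The term $D$ increases by at most $\epsilon\Phi_1/4$. The term $G(\Phi_2,\cdot)$ increases by at most $(2\epsilon/25)^2v<\epsilon\Phi_1/4$. The term $G(\Phi_1,\cdot)$ becomes $\epsilon\Phi_1/4$, so it decreases by at least $3\epsilon\Phi_1/4$. This contradicts minimality. Thus (\ref{int}) holds, and the theorem is proved. \qed

\medskip
The proof gives no numerical value for $W(B)-W_o$. The shear is bounded but large, and is concentrated on thin bundles of surfaces rooted near the neutral line. Like the open field, the equilibria may contain current sheets. We do not claim that they can be chosen smooth, or that they are stable under displacements without axial symmetry.

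\end{document}
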